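\documentclass[11pt,leqno]{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}
\renewcommand{\labelenumi}{{\normalfont(\roman{enumi})}}

\newcommand{\wt}{\widetilde}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\sd}{\operatorname{sd}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\dlog}{\operatorname{dlog}}

\title{Comparison theorems for Hochschild-Witt homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\tableofcontents

\section*{Introduction.}

Let $k$ be a perfect field of characteristic $p>0$. In \cite{hw},
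Kaledin attached groups $W_nHH_*(A)$ to every associative unital
$k$-algebra $A$, and identified them in two cases. The group
$W_nHH_0(A)$ is Hesselholt's group of non-commutative Witt vectors
\cite[Theorem 5.4]{hw}. If $A$ is commutative and smooth, then
$W_nHH_*(A)$ is the de Rham-Witt complex $W_n\Omega^*_A$, with all its
operations \cite[Theorem 6.14]{hw}. We give short proofs of both
statements, for every perfect field and every prime.

We know of two earlier proofs of the second statement. Kaledin first
treats degree $0$ by matching explicit Witt cocycles. He then checks
the axioms of an $FV$-procomplex, and recognizes the de Rham-Witt
complex by its graded pieces. These are computed by iterating his
non-commutative Cartier isomorphism, which needs a separate argument
for $p=2$. Mao \cite{mao} expresses Hochschild-Witt homology through
topological Hochschild homology and norms of genuine equivariant
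spectra. He then follows Hesselholt's computation of $TR$ in
\cite{hedRW}: he constructs the procomplex structure, treats polynomial
algebras, and uses \'etale base change.

Our starting point is that for a polynomial algebra $P$ with lifting
$\wt{P}$ to $W(k)$, the definition leads directly to an isomorphism
$$
W_nHH_*(P) \cong H^*(\Omega^*_{\wt{P}}/p^n).
$$
The only computation needed is that of the invariants and the norms in
the cellular chain complex of a circle rotated by a cyclic group. The
isomorphism comes from an inclusion of simplicial rings, so that the
operations can be read off at once. The right-hand side is Deligne's
description of $W_n\Omega^*_P$ with the weights rescaled. A simplicial
resolution then gives the result for smooth algebras. For free
associative algebras, the same inclusion gives a ghost component in
degree $0$, and this yields the comparison with Hesselholt's groups.

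Thus we use no non-commutative Cartier isomorphism, no spectra, no
\'etale base change and no Witt cocycles, and we never verify the
procomplex axioms. From \cite{hw} we take only the definitions. The
structure results on the de Rham-Witt complex that we quote are in
Chapter~I of \cite{ill}, on which \cite{hw} relies as well.

Several of the ideas are borrowed. The equivariant homotopy type of the
cyclic bar construction of $\N$ is classical \cite{mor}, and it also
underlies the computation in \cite[Section 2]{hedRW}. The description
of $W_n\Omega^*$ as the de Rham cohomology of a lifting is due to Katz
and to Illusie and Raynaud \cite[III.1]{IR}. The fact that de Rham-Witt
forms can be computed by polynomial resolutions is well known; our
d\'evissage is as in \cite[Subsection 2.1]{KM}. Ghost components of a
lifting and reflexive coequalizers are used to compare Witt vector
constructions by Dotto, Krause, Nikolaus and Patchkoria \cite{DKNP}. In
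each case we include the argument that we need. We do not treat the
further results of \cite{mao}, namely the version over an arbitrary
base ring and the comparison with $TR$.

Section~\ref{pre.sec} contains the definitions and standard facts.
Section~\ref{mon.sec} contains the computation. The comparison with
Witt vectors is Theorem~\ref{hess.thm} in Section~\ref{hess.sec}, and
the comparison with the de Rham-Witt complex is Theorem~\ref{ill.thm}
in Section~\ref{ill.sec}. The last two sections are independent of each
other.

\section{Preliminaries.}\label{pre.sec}

Throughout, $W=W(k)$, $n \geq 1$ is an integer, and $q=p^n$. We write
$\T=\R/\Z$, and $C_l \subset \T$ is the subgroup of order $l$.

\subsection{Cyclic objects.}

We index cyclic objects by simplicial degree. Thus the cyclic object of
an algebra $A$ has terms $A^\natural_m=A^{\otimes(m+1)}$, and that of a
monoid $G$ has terms $G^\natural_m=G^{m+1}$. For a cyclic abelian group
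$E$, we denote by $H_*(E)$ the homology of the underlying simplicial
group, and by $B:H_*(E) \to H_{*+1}(E)$ the Connes-Tsygan differential.

The edgewise subdivision $\sd_lE$ has terms $(\sd_lE)_m=E_{l(m+1)-1}$.
The $(m+1)$-st power $\sigma$ of the cyclic operator defines an action
of $C_l$ on it. The invariants and the coinvariants are again cyclic
objects, and the norm $N=1+\sigma+\dots+\sigma^{l-1}$ induces a cyclic
map from the latter to the former. Restriction to the first $m+1$
vertices is a natural simplicial map $e_l:\sd_lE \to E$, and
$e_{ll'}=e_l \circ e_{l'}$. It is a quasiisomorphism, and we always use
it to identify $H_*(\sd_lE)$ with $H_*(E)$.

The realization $|S|$ of a cyclic set $S$ is a $\T$-space. We use two
standard facts about it; see \cite[Sections 1, 2]{BHM} for the first,
and \cite[Chapter 7]{Lo} or \cite[Subsection 1.4]{hedRW} for the
second.
\begin{itemize}
\item[(S1)] The map $|e_l|$ is homotopic to a $C_l$-equivariant
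  homeomorphism $|\sd_lS| \cong |S|$. On the quotients, this
  homeomorphism identifies the circle action on $|(\sd_lS)/C_l|$ with
  the action of $\T/C_l \cong \T$ on $|S|/C_l$.
\item[(S2)] On $H_*(W[S])=H_*(|S|,W)$, the operator $B$ is the action
  of the fundamental class of $\T$, up to a sign that depends only on
  the degree.
\end{itemize}

\subsection{Hochschild-Witt homology.}

Let $M$ be a $k$-vector space, and let $\wt{M}$ be a free $W$-module
lifting it. By \cite{witt} (see also \cite[Sections 2, 3]{survey}), the
group
$$
W_n(M)=(\wt{M}^{\otimes q})^{C_q}/N\wt{M}^{\otimes q}
$$
is a functor of $M$ that commutes with filtered colimits, and the class
$T(x)$ of $\wt{x}^{\otimes q}$ depends only on the residue $x \in M$ of
$\wt{x} \in \wt{M}$. The map $T$ identifies $M$ with $W_1(M)$, and we
put $W_0=0$. The transfer $1+\sigma+\dots+\sigma^{p-1}$ and the
inclusion of invariants induce maps
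$$
V:W_n(M^{\otimes p}) \to W_{n+1}(M), \qquad
F:W_{n+1}(M) \to W_n(M^{\otimes p}).
$$
There are also surjective restriction maps $R:W_{n+1}(M) \to W_n(M)$,
compatible with tensor products, such that $RT=T$ and $RV=VR$. The
sequence
\begin{equation}\label{VR.eq}
W_{n-1}(M^{\otimes p}) \xrightarrow{\ V\ } W_n(M)
\xrightarrow{R^{n-1}} M \longrightarrow 0
\end{equation}
is exact \cite[Lemma 3.7]{witt}.

For a $k$-algebra $A$, the groups $W_n(A^{\otimes(m+1)})$ form a cyclic
abelian group $W_nA^\natural$, functorial in $A$, and one sets
$W_nHH_*(A)=H_*(W_nA^\natural)$; see \cite[Subsections 3.4, 4.1]{hw}.
If $A$ lifts to a $W$-algebra $\wt{A}$ that is free as a module, then
by the definition of the cyclic structure,
\begin{equation}\label{def.eq}
W_nA^\natural=U_n/NX_n, \qquad\text{where}\quad
X_n=\sd_q\wt{A}^\natural, \quad U_n=X_n^{C_q}.
\end{equation}
Tensor products, Hochschild homology and differential forms of liftings
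are always taken over $W$.

The map $R$ is a map of cyclic groups, and $W_1A^\natural=A^\natural$.
The maps $V$ and $F$ are simplicial maps between $\sd_pW_nA^\natural$
and $W_{n+1}A^\natural$. In the situation of \eqref{def.eq}, they come
from the transfer $V:\sd_pU_n \to U_{n+1}$ and the inclusion
$F:U_{n+1} \to \sd_pU_n$, where $\sd_pU_n=X_{n+1}^{C_q}$. We keep the
letters $R$, $V$, $F$ for the induced maps on homology, and $T(a)$ for
the class in $W_nHH_0(A)$ given by $a \in A$. If $A$ is commutative,
then $W_nA^\natural$ is a cyclic ring, $W_nHH_*(A)$ is a graded ring
under the shuffle product, and $R$ is multiplicative. If $\wt{A}$ is
commutative too, this ring structure is induced by that of $X_n$.

\subsection{Resolutions.}

A {\em resolution} of $A$ is a simplicial $k$-algebra $P_\bullet$ with
an augmentation $P_\bullet \to A$ that is a weak equivalence. Every
algebra has a resolution by free associative algebras, and every
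commutative algebra has one by polynomial algebras, possibly in
infinitely many variables.

\begin{lemma}\label{res.le}
For any resolution $P_\bullet \to A$, there is a first quadrant
spectral sequence
$$
E^2_{s,i}=H_s(W_nHH_i(P_\bullet)) \Rightarrow W_nHH_{s+i}(A)
$$
whose edge map $E^2_{0,i} \to W_nHH_i(A)$ is induced by the
augmentation.
\end{lemma}

\begin{proof}
As a map of simplicial vector spaces, $P_\bullet \to A$ is a simplicial
homotopy equivalence. It remains one after we apply any functor
termwise (an observation of Dold \cite{dold}), in particular the
functor $M \mapsto W_n(M^{\otimes(m+1)})$. So the total complex of the
double complex $(W_nP_s^\natural)_m$ computes $W_nHH_*(A)$. Now filter
by $s$.
\end{proof}

\section{Monomial algebras.}\label{mon.sec}

\subsection{General case.}

Let $G$ be a monoid, $A=k[G]$ and $\wt{A}=W[G]$, so that
$\wt{A}^\natural=W[G^\natural]$. The inclusion $U_n \subset X_n$ induces
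a map
$$
j_n:H_*(U_n) \to H_*(X_n)=HH_*(\wt{A}).
$$
In degree $0$, it sends $\wt{a}^{\otimes q}$ to $\wt{a}^q$. If $G$ is
commutative, then $j_n$ is multiplicative, because the inclusion and
$e_q$ are maps of simplicial rings.

\begin{lemma}\label{j.le}
Regard the norm as a map $N:H_*(X_n) \to H_*(U_n)$.
\begin{enumerate}
\item We have $j_nN=q$, $j_nF=j_{n+1}$ and $j_{n+1}V=pj_n$.
\item If $j_n$ is injective and $HH_*(\wt{A})$ has no $p$-torsion, then
  $qj_nB=Bj_n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $e_{pq}=e_q \circ e_p$, the map $j_n$ is also induced by the
inclusion $\sd_pU_n \subset X_{n+1}$. This gives $j_nF=j_{n+1}$. By
(S1), $\sigma$ acts on $H_*(X_n)$ and $H_*(X_{n+1})$ through the
connected group $\T$, hence trivially. This gives the other two
formulas in (i).

For (ii), factor $N$ through the homology of
$(X_n)_{C_q}=W[(\sd_qG^\natural)/C_q]$. The second factor is induced by
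a cyclic map, so it commutes with $B$. The first is induced by the
projection $|G^\natural| \to |G^\natural|/C_q$, which is equivariant
along the map $\T \to \T/C_q$ of degree $q$. By (S1) and (S2), we get
$NB=qBN$. Since $j_n$ is injective, $j_nN=q$ implies $Nj_n=q$.
Therefore
$$
q^2j_nB=qj_nBNj_n=j_nNBj_n=qBj_n,
$$
and we may cancel $q$.
\end{proof}

\subsection{Polynomial algebras.}\label{poly.subs}

Now take $G=\N^r$. Write $P=k[x_1,\dots,x_r]$,
$\wt{P}=W[x_1,\dots,x_r]$ and $\wt{\Omega}=\Omega^*_{\wt{P}}$. The
Hochschild-Kostant-Rosenberg isomorphism identifies the graded ring
$HH_*(\wt{P})$ with $\wt{\Omega}$, and $B$ with $d$
\cite[2.3.3, 3.2.2]{Lo}. Put
$$
D_n=\{\omega \in \wt{\Omega} \mid d\omega \in q\wt{\Omega}\}, \qquad
\cH_n=H^*(\wt{\Omega}/q)=D_n/(q\wt{\Omega}+d\wt{\Omega}).
$$
Then $\cH_n$ is a DG ring with differential $d/q$. Define
$F:\cH_{n+1} \to \cH_n$ by the inclusion $D_{n+1} \subset D_n$, and
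$V:\cH_n \to \cH_{n+1}$ by multiplication by $p$.

\begin{prop}\label{key.prop}
The maps $j_n$ induce isomorphisms of graded rings
$$
W_nHH_*(P) \cong \cH_n.
$$
They commute with $F$ and $V$, take $B$ to $d/q$, and take $T(f)$ to
$\wt{f}^q$ for any lifting $\wt{f}$ of $f \in P$.
\end{prop}

\begin{proof}
We will prove the following.
\begin{itemize}
\item[$(*)$] The inclusions $NX_n \subset U_n \subset X_n$ are injective
  on homology. The images of $H_*(U_n)$ and $H_*(NX_n)$ in
  $\wt{\Omega}$ are $D_n$ and $q\wt{\Omega}+d\wt{\Omega}$.
\end{itemize}
Given this, the long exact sequence of \eqref{def.eq} shows that
$W_nHH_*(P)$ is $H_*(U_n)/H_*(NX_n) \cong \cH_n$, and the
compatibilities follow from Lemma~\ref{j.le} and the remarks before it.

The cyclic set $G^\natural$ is the disjoint union of the cyclic subsets
$S(a)$, $a \in \N^r$, formed by the tuples with sum $a$. We prove $(*)$
for each summand. The set $S(0)$ is a point. For it, the three homology
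groups are $qW \subset W=W$ and $d=0$, so $(*)$ holds.

Let $r=1$ and $a>0$. Then $S(1)$ is the standard cyclic circle and
$S(a)$ is its $a$-th symmetric power, so $|S(a)|=\Sym^a(\T)$, with $\T$
acting by rotation. A point of this space is a non-decreasing real
sequence $(t_i)_{i \in \Z}$ with $t_{i+a}=t_i+1$, taken up to a shift
of the index. Let $c$ be the mean of the periodic sequence $t_i-i/a$.
The linear homotopy from $(t_i)$ to $(c+i/a)$ commutes with shifts and
with rotations. It retracts $|S(a)|$ equivariantly onto the space
$\T/C_a$ of regular $a$-gons.

For any $r$ and $a \neq 0$, it follows that $|S(a)|=\prod_s|S(a_s)|$
retracts equivariantly onto a torus $\prod_{a_s \neq 0}\T$ on which
$t \in \T$ acts by translation by $ta$. Let $g$ be the greatest common
divisor of the $a_s$. An automorphism of the torus takes $a$ to
$(g,0,\dots,0)$, and we obtain a $\T$-homotopy equivalence
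\begin{equation}\label{torus.eq}
|S(a)| \simeq \T/C_g \times Y,
\end{equation}
where $Y$ is a torus with trivial action. Let $L=H_*(Y,W)$, a free
$W$-module, and let $\theta$ be the fundamental class of $\T/C_g$. By
(S2), the corresponding summand of $\wt{\Omega}$ is $L \oplus \theta L$,
with $dy=\pm g\theta y$ and $d(\theta y)=0$ for homogeneous $y \in L$.
If we put $h=\gcd(g,q)$, then the summands of $D_n$ and of
$q\wt{\Omega}+d\wt{\Omega}$ are
\begin{equation}\label{answer.eq}
(q/h)L \oplus \theta L \qquad\text{and}\qquad qL \oplus h\theta L.
\end{equation}

It remains to compute the invariants and the norms. Divide the circle
$\T/C_g$ into cells, with one $C_q$-orbit as the set of vertices, and
let $K$ be its cellular chain complex over $W$. The product cell
structure on $Y$ has chain complex $L$, with zero differential. By
(S1), \eqref{torus.eq} and equivariant cellular approximation
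\cite[II.2]{tD}, the chain complex of $W[\sd_qS(a)]$ is homotopy
equivalent to $K \otimes L$ as a complex of $W[C_q]$-modules. The
subfunctors $NM \subset M^{C_q}$ of the identity are additive in $M$,
so they preserve homotopy equivalences. Hence we may check $(*)$ on
$K \otimes L$.

The group $C_q$ permutes the $q/h$ vertices transitively, and likewise
the $q/h$ edges, with stabilizer of order $h$. So $K^{C_q}$ has zero
differential, its basis consists of the sum of the vertices and the sum
of the edges, and $NK=hK^{C_q}$. The classes of these two sums in
$H_*(K)=W \oplus W\theta$ are $q/h$ and $\theta$. After tensoring with
$L$, we see that the homology of the invariants and that of the norms
map isomorphically onto the two modules \eqref{answer.eq}.
\end{proof}

\section{Comparison I.}\label{hess.sec}

\subsection{Recollection.}

Let $W_n^H(A)$ be the group of Witt vectors of an associative ring $A$
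defined in \cite{hewi}, \cite{heerr}, and put $W_0^H=0$. We need the
following features of its construction.
\begin{itemize}
\item[(H1)] There is a natural surjection of sets $A^n \to W_n^H(A)$,
  written $\langle a_0,\dots,a_{n-1}\rangle$. Dropping the last
  coordinate and inserting $0$ in front define additive maps $R$ and
  $V$.
\item[(H2)] For $m<n$, the ghost component
  $w_m=\sum_{i \leq m}p^ia_i^{p^{m-i}}$ is a well-defined additive map
  $W_n^H(A) \to A/[A,A]$. The kernel of $w_0$ is $VW_{n-1}^H(A)$.
\item[(H3)] The group $W_n^H(A)$ is the cokernel of a natural
  homomorphism from the free abelian group $\Z[A \times A]$ to a
  functorial abelian group whose underlying set is
  $A \times W_{n-1}^H(A)$.
\end{itemize}
Reflexive coequalizers of rings and of abelian groups are computed in
sets, and they commute with finite products. So by (H3) and induction,
$W_n^H$ preserves reflexive coequalizers.

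\subsection{Comparison.}

\begin{theorem}\label{hess.thm}
For every associative unital $k$-algebra $A$, the formula
\begin{equation}\label{mu.eq}
\mu\langle a_0,\dots,a_{n-1}\rangle=\sum_{i=0}^{n-1}V^iT(a_i)
\end{equation}
defines a functorial isomorphism of groups
$\mu:W_n^H(A) \to W_nHH_0(A)$ that commutes with $R$ and $V$.
\end{theorem}

Since $H_0$ is right exact, \eqref{VR.eq} gives an exact sequence
\begin{equation}\label{H0.eq}
W_{n-1}HH_0(A) \xrightarrow{\ V\ } W_nHH_0(A) \longrightarrow A/[A,A]
\longrightarrow 0
\end{equation}
in which $T(a)$ goes to the class of $a$. By induction, every element
of $W_nHH_0(A)$ has the form \eqref{mu.eq}.

Suppose that $A=k[G]$ for a free monoid $G$, and let $\wt{A}=W[G]$.
Then $Q=HH_0(\wt{A})$ is the free $W$-module on the set of cyclic
words. The group $W_nHH_0(A)$ is the cokernel of
$N:H_0(X_n) \to H_0(U_n)$. By Lemma~\ref{j.le}~(i), $j_n$ therefore
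induces an additive map
$$
\gamma_n:W_nHH_0(A) \to Q/p^n, \qquad
\gamma_nT(a)=\wt{a}^{p^n}, \quad \gamma_nV=p\gamma_{n-1},
$$
where $\wt{a}$ is any lifting of $a$.

\begin{lemma}\label{inj.le}
For a free algebra $A$, the map $\gamma_n$ and the map $V$ of
\eqref{H0.eq} are injective.
\end{lemma}

\begin{proof}
Use induction on $n$, starting from $\gamma_0:0 \to 0$. The map
$p:Q/p^{n-1} \to Q/p^n$ is injective, hence so are $\gamma_nV$ and $V$.
It remains to see that the map $A/[A,A] \to Q/p=A/[A,A]$ induced by
$\gamma_n$ on the cokernel of $V$ is injective. This map is additive,
and it sends $cu$ to $c^qu^q$ for $c \in k$ and a cyclic word $u$.
Distinct cyclic words have distinct $q$-th powers, so we are done.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{hess.thm}]
Whenever $\mu$ is well defined, \eqref{mu.eq} shows that it is
functorial, surjective, and compatible with $R$ and $V$. Let
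$P_\bullet \to A$ be a free resolution. Both $W_n^H$ and, by
Lemma~\ref{res.le}, $W_nHH_0$ send $P_1 \rightrightarrows P_0 \to A$ to
a coequalizer. So we may assume that $A$ is free.

Consider $w_n:W_{n+1}^H(\wt{A}) \to Q$. If $Rx=0$, then $w_m(x)=0$ for
all $m<n$. Since $w_mV=pw_{m-1}$ and $Q$ has no torsion, repeated use
of (H2) gives $x=V^ny$, and then $w_n(x) \in p^nQ$. Thus $w_n$ induces
an additive map $W_n^H(\wt{A}) \to Q/p^n$. It is given by
$$
\langle \wt{a}_0,\dots,\wt{a}_{n-1}\rangle \mapsto
\sum_{i<n}p^i\wt{a}_i^{p^{n-i}}=
\gamma_n\Bigl(\sum_{i<n}V^iT(a_i)\Bigr),
$$
where $a_i \in A$ is the residue of $\wt{a}_i$. As $\gamma_n$ is
injective, \eqref{mu.eq} defines an additive map
$W_n^H(\wt{A}) \to W_nHH_0(A)$. Its values depend only on the residues,
so it descends along the reflexive coequalizer
$\wt{A} \times_A \wt{A} \rightrightarrows \wt{A} \to A$. Hence $\mu$ is
well defined and additive.

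Finally, suppose that $\mu(x)=0$. Then $w_0(x)=0$ by \eqref{H0.eq}, so
$x=Vy$ and $V\mu(y)=0$. Lemma~\ref{inj.le} gives $\mu(y)=0$, and $y=0$
by induction on $n$.
\end{proof}

\section{Comparison II.}\label{ill.sec}

\subsection{Recollection.}

The de Rham-Witt complex $W_n\Omega^*_A$ of \cite{ill} is defined for
every commutative $k$-algebra $A$, and commutes with filtered colimits.
It is a quotient of the de Rham complex of the classical Witt ring
$W_n\Omega^0_A$. Hence it is generated as a DG ring by the elements
$V^m[a]$, where $m<n$ and $[a]$ is the Teichm\"uller representative of
$a \in A$. We need two further results.

The first is Deligne's description of this complex for
$P=k[x_1,\dots,x_r]$. Let $I$ be the free $W$-module on the forms
$$
x^a\dlog x_{s_1} \cdots \dlog x_{s_i}, \qquad a \in \N[1/p]^r,
$$
where $s_1<\dots<s_i$ lie in the support of the {\em weight} $a$. Its
part of integral weight is $\wt{\Omega}$. Let $\varphi$ be the ring
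automorphism of $I$ that acts on $W$ by Frobenius, sends $x^a$ to
$x^{pa}$, and keeps the factors $\dlog x_s$. On $I[1/p]$, we have
$d\varphi=p\varphi d$. Put $E=\{\omega \in I \mid d\omega \in I\}$,
with operators $F=\varphi$ and $V=p\varphi^{-1}$. Then
\begin{equation}\label{del.eq}
W_n\Omega^*_P=E/(V^nE+dV^nE)
\end{equation}
as DG rings, compatibly with $F$ and $V$, and $[cx^a]$ corresponds to
$[c]x^a$ for $c \in k$, $a \in \N^r$. See \cite[I.2.5, I.2.17]{ill},
and \cite[I.1.9]{ill} for the extension of scalars from $\mathbb{F}_p$
to $k$.

The second result concerns smooth algebras, and it extends to their
filtered colimits. Put $B_0^i=0$ and $Z_0^i=\Omega^i$, let $B_1^i$ and
$Z_1^i$ be the exact and the closed $i$-forms, and let $B^i_{m+1}$ and
$Z^i_{m+1}$ be the preimages of $B^i_m$ and $Z^i_m$ under the classical
Cartier operator $Z_1^i \to \Omega^i$. Let $\gr_m^i$ be the kernel of
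the surjection $R:W_{m+1}\Omega^i \to W_m\Omega^i$. Then there are
natural exact sequences
\begin{gather}
0 \to B_1^i \to Z^i_{m+1} \to Z^i_m \to 0, \qquad
0 \to B_1^i \to B^i_{m+1} \to B^i_m \to 0, \label{car.eq}\\
0 \to \Omega^i/B^i_m \to \gr_m^i \to \Omega^{i-1}/Z^{i-1}_m \to 0.
\label{gr.eq}
\end{gather}
Here \eqref{car.eq} is the Cartier isomorphism, and \eqref{gr.eq} is
\cite[I.3.9]{ill}.

\begin{lemma}\label{katz.le}
There are isomorphisms of DG rings $W_n\Omega^*_P \cong \cH_n$ that
commute with $F$ and $V$ and take $[f]$ to $\wt{f}^q$ for all
$f \in P$.
\end{lemma}

\begin{proof}
The group $W_n\Omega^0_P$ is generated by the elements $V^m[cx^a]$ with
$m<n$, so only weights in $q^{-1}\N^r$ contribute to \eqref{del.eq}.
The map $\varphi^n$ identifies the part of $I$ with these weights with
$\wt{\Omega}$. We have
$$
\varphi^nd=(d/q)\varphi^n, \qquad \varphi^nV^n=q, \qquad
\varphi^ndV^n=d.
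$$
So the corresponding parts of $E$ and of $V^nE+dV^nE$ go to $D_n$ and
$q\wt{\Omega}+d\wt{\Omega}$, and we get an isomorphism of DG rings. It
commutes with $F$ and $V$ because $\varphi^nF=\varphi^{n+1}$ and
$\varphi^{n+1}V=p\varphi^n$. In degree $0$, it agrees on the generators
$V^m[cx^a]$ with the classical ghost homomorphism
$W_n\Omega^0_P \to \wt{P}/q$, $V^m[f] \mapsto p^m\wt{f}^{p^{n-m}}$.
Hence the two maps are equal.
\end{proof}

\begin{lemma}\label{desc.le}
If $A$ is smooth and $P_\bullet \to A$ is a polynomial resolution, then
$W_n\Omega^i_{P_\bullet}$ is a resolution of $W_n\Omega^i_A$.
\end{lemma}

\begin{proof}
Call a functor $\Phi$ with values in abelian groups {\em good} if
$\Phi(P_\bullet)$ resolves $\Phi(A)$. If two terms of a short exact
sequence are good, so is the third.

The functor $\Omega^i$ is good, by the basic properties of the
cotangent complex \cite[I.3.3.2, III.3.1.2]{cot}. Indeed,
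$\Omega^i_{P_\bullet}$ is termwise free over $P_\bullet$, so it maps by
a weak equivalence to
$\Lambda^i_A(A \otimes_{P_\bullet}\Omega^1_{P_\bullet})$. Since $A$ is
smooth, $A \otimes_{P_\bullet}\Omega^1_{P_\bullet} \to \Omega^1_A$ is a
weak equivalence of termwise projective simplicial $A$-modules. It is
thus a homotopy equivalence, and remains one after applying
$\Lambda^i_A$.

Now $B_1^0=0$ is good. If $B_1^i$ is good, then so is $Z_1^i$, by
\eqref{car.eq} with $m=0$, and so is $B_1^{i+1}=\Omega^i/Z_1^i$. Hence
all $B_1^i$ are good. By \eqref{car.eq}, all $B^i_m$ and $Z^i_m$ are
good. By \eqref{gr.eq}, so are all $\gr_m^i$, and therefore so is
$W_n\Omega^i$.
\end{proof}

\subsection{Comparison.}

\begin{theorem}\label{ill.thm}
For every smooth commutative $k$-algebra $A$, there are functorial
isomorphisms of graded rings
$$
\lambda:W_n\Omega^*_A \cong W_nHH_*(A), \qquad n \geq 1,
$$
that commute with $R$, $F$ and $V$ and satisfy $\lambda d=B\lambda$ and
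$\lambda[a]=T(a)$. For $n=1$, $\lambda$ is the
Hochschild-Kostant-Rosenberg isomorphism.
\end{theorem}

\begin{proof}
For any commutative $k$-algebra $A$, consider ring maps
$\lambda:W_n\Omega^*_A \to W_nHH_*(A)$ such that
\begin{equation}\label{char.eq}
\lambda d=B\lambda, \qquad
\lambda(V^m[a])=V^mT(a) \quad\text{for } a \in A,\ m<n.
\end{equation}
The elements $V^m[a]$ generate the source as a DG ring, so there is at
most one such map. For the same reason, whenever these maps exist, they
commute with all $k$-algebra homomorphisms and with $R$. For $n=1$,
\eqref{char.eq} gives $\lambda(a_0da_1 \cdots da_i)=a_0Ba_1 \cdots Ba_i$,
which is the Hochschild-Kostant-Rosenberg map. So it suffices to find
ring isomorphisms that satisfy \eqref{char.eq} and commute with $F$ and
$V$.

For a polynomial algebra in finitely many variables, they are provided
by Lemma~\ref{katz.le} and Proposition~\ref{key.prop}. Passing to
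filtered colimits, we obtain them for all polynomial algebras. As we
have just seen, they commute with all homomorphisms, and not only with
the monomial ones.

Now let $A$ be smooth, and choose a polynomial resolution
$P_\bullet \to A$. Then $\lambda$ is an isomorphism of simplicial
groups $W_n\Omega^i_{P_\bullet} \cong W_nHH_i(P_\bullet)$. By
Lemma~\ref{desc.le}, the spectral sequence of Lemma~\ref{res.le} is
concentrated in the column $s=0$, and
$$
W_n\Omega^i_A \cong H_0(W_n\Omega^i_{P_\bullet}) \cong
H_0(W_nHH_i(P_\bullet)) \cong W_nHH_i(A).
$$
In other words, the isomorphism for $P_0$ descends along the
surjections induced on both sides by $P_0 \to A$. These surjections
respect products, differentials, $F$, $V$ and Teichm\"uller
representatives, so the isomorphism for $A$ has the required
properties.
\end{proof}

\begin{remark}
Theorems~\ref{hess.thm} and \ref{ill.thm} concern each finite level
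$n$, as do Theorems 5.4 and 6.14 of \cite{hw}. The groups $WHH_i(A)$ of
\cite{hw} are the homology groups of $\varprojlim_RW_nA^\natural$. They
map onto $\varprojlim W_nHH_i(A)$, with kernel
${\varprojlim}^1W_nHH_{i+1}(A)$. For smooth commutative $A$, the
kernel vanishes because $R$ is surjective on de Rham-Witt forms, and so
$WHH_i(A) \cong W\Omega^i_A$. For general $A$, Theorem~\ref{hess.thm}
identifies $\varprojlim W_nHH_0(A)$ with Hesselholt's group $W^H(A)$;
we make no claim about the ${\varprojlim}^1$ term in that generality.
\end{remark}

\end{document}
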